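# Minimum group topologies on groups of homeomorphisms: a characterization, and minimality for the Hilbert cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Gartside gave one sufficient condition for a homeomorphism group to have a least Hausdorff group topology, and another for it to have none. We give a necessary and sufficient condition, valid for every group that acts locally densely at a dense set of points. For a locally dense action on a connected locally compact space, a least topology exists exactly when the space is rim-finite. We also prove that the compact-open topology is minimal on the homeomorphism groups of the Hilbert cube and of all closed topological manifolds of dimension at least 4. The Hilbert cube case answers a question of Uspenskij.

## 1. Introduction

A Hausdorff group topology on a group is the *minimum* if it is contained in every Hausdorff group topology. It is *minimal* if no strictly coarser group topology is Hausdorff. The *Zariski topology* $\mathfrak Z$ is generated by the sets $\{g:w(g)\ne1\}$, where $w$ is a group word with constants. It is contained in every Hausdorff group topology. See [DM] for background.

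Throughout, $X$ is a nonempty Tychonoff space and $G$ is a subgroup of its homeomorphism group $H(X)$. For open $U$, let $G_U$ consist of the elements that are the identity outside $U$. Let $G_{(F)}$ be the pointwise stabilizer of $F$. The group $G$ is *micro-supported* if $G_U\neq1$ for all nonempty open $U$.

For locally compact $X$, let $\tau_k$ be generated by the compact-open sets and their inverses. This is a Hausdorff group topology, equal to the compact-open topology when $X$ is compact [Ar]. A space is *rim-finite* if it has a base of open sets with finite boundary.

### Previous results

**Existence of a minimum.** Gartside and Glyn [GG] proved existence for homeomorphism groups of metrizable one-manifolds. Megrelishvili and Polev [MP] treated ordered continua with micro-supported homeomorphism group. The main existence theorem of Chang and Gartside [CG, Theorems 7 and 8] covers every micro-supported group on a compact metrizable space containing a dense open one-manifold.

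Later, Duchesne [Du] treated the full homeomorphism groups of Ważewski dendrites. Elliott [El] proved $\mathfrak Z=\tau_k$ for groups of the interval or circle containing Thompson's $F$ or $T$. For related results on automorphism groups of homogeneous structures, see [GN].

**Non-existence.** Chang and Gartside [CG, Corollaries 2 and 3] showed that $H(X)$ has no minimum when $X$ is the Cantor set, the Hilbert cube $Q$, or a compact metrizable space containing an open $n$-cell with $n\ge2$. Elliott [El] showed that $\mathfrak Z$ is irreducible for highly transitive actions on Hausdorff spaces without isolated points. She also showed that, for a connected manifold $M$, the Zariski topology of $H(M)$ is Hausdorff exactly when $\dim M\le1$. Rybak [Ry, Lemma 2.32] notes that a micro-supported group either is topologically $k$-transitive for all $k$ or satisfies a mixed identity.

**Minimality.** The topology $\tau_k$ on $H(X)$ is minimal for the Cantor set (Gamarnik [Ga]) and is not minimal for the Menger continua (van Mill [vM2]). De la Nuez González [N1, N2] proved minimality for connected smoothable manifolds without boundary of dimension other than 3 and 4. Uspenskij [Us] asked whether $H(Q)$ is minimal; see also [MP, §1]. To my knowledge this has remained open.

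### New results

Call $x\in X$ *flexible* if it is not isolated and $\overline{G_Wx}$ has nonempty interior for every open $W\ni x$. In the locally dense actions of Rubin's reconstruction theorem [Ru], every point is flexible.

A nonempty open set $U$ is called:

- *anchored* if it contains a nonempty open set invariant under $G_{(F)}$ for some finite $F\subseteq X$;
- *weakly mixing* (cf. [BH]) if, for all $m$ and all nonempty open $A_1,B_1,\dots,A_m,B_m\subseteq U$, some $g\in G$ satisfies $gA_i\cap B_i\neq\emptyset$ for every $i$.

The *overlap topology* $\omega$ on $G$ is generated by the sets
$$O(U,V)=\{g\in G: gU\cap V\ne\emptyset\},\qquad U,V\text{ open}.$$

**Theorem A.** *Suppose that the flexible points are dense in $X$. The following are equivalent.*

1. *$G$ has a minimum Hausdorff group topology.*
2. *The Zariski topology of $G$ is Hausdorff.*
3. *$\omega$ is a group topology.*
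4. *No nonempty open subset of $X$ is weakly mixing.*
5. *Every nonempty open subset of $X$ is anchored.*

*When they hold, the minimum is $\omega=\mathfrak Z$.*

No compactness, metrizability or transitivity is assumed, and $G$ may have any cardinality. The next theorem does not need flexible points.

**Theorem B.** *Let $G$ be micro-supported. Suppose that every nonempty open set contains a nonempty open set with finite boundary.*

*(a) If $X$ is connected, or if every nonempty open set contains a nonempty open set with connected closure, then $\omega=\mathfrak Z$ is the minimum on $G$.*

*(b) If $X$ is connected, locally compact and rim-finite, the minimum is $\tau_k$.*

Part (a) applies to every Tychonoff space with a dense open one-manifold, so it contains the existence theorem of [CG]. Part (b) applies to every micro-supported group on any dendrite, ordered continuum or other rim-finite continuum. It contains the existence results quoted from [MP], [Du] and [El].

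**Corollary C.** *Let $X$ be locally compact with every point flexible. If $G$ has a minimum, then the minimum is $\tau_k$ and $X$ is rim-finite. If $X$ is also connected, then $G$ has a minimum if and only if $X$ is rim-finite.*

For $Q$ and for closed manifolds of dimension at least 2, Chang and Gartside show that no Hausdorff group topology lies below both $\tau_k$ and the topology defined by point stabilizers. For the following spaces, none lies strictly below $\tau_k$ at all.

**Theorem D.** *Let $X$ be the Hilbert cube or a closed topological manifold of dimension $n\ge4$. Then $\tau_k$ is a minimal group topology on $H(X)$.*

The new cases are the Hilbert cube, all closed 4-manifolds (including $S^4$), and non-smoothable manifolds of higher dimension. Dimension 3 is not settled here.

## 2. The overlap topology

We have $hO(U,V)k=O(k^{-1}U,hV)$ and $O(U,V)^{-1}=O(V,U)$. So translations and inversion are $\omega$-continuous.

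The topology $\omega$ is $T_1$. Indeed, if $gx\ne hx$, choose open $U\ni x$ and $V\ni gx$ with $hU\cap V=\emptyset$. Then $O(U,V)$ contains $g$ but not $h$.

Write $O(U)=O(U,U)$. Since $O(U\cap V)\subseteq O(U,V)$, the finite intersections of sets $O(U)$, with $U\neq\emptyset$, form a base at $1$. Each such intersection is symmetric and contains some $G_{(F)}$ with $F$ finite.

The first lemma is the commutator argument of [GG], also used in [MP], [CG] and [Du].

**Lemma 2.1.** *If $G$ is micro-supported, then $\omega\subseteq\mathfrak Z$. If moreover $\omega$ is a group topology, then it is the minimum and equals $\mathfrak Z$.*

*Proof.* Let $W$ be nonempty and open. Choose $1\ne p\in G_W$, a nonempty open $W'\subseteq W$ with $pW'\cap W'=\emptyset$, and $1\neq q\in G_{W'}$. Then $pqp^{-1}\ne q$, so $G_W$ is nonabelian.

It follows that $G_U$ and $G_V$ commute exactly when $U\cap V=\emptyset$. Hence
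$$O(U,V)=\bigcup_{a\in G_U,\ b\in G_V}\{g:[gag^{-1},b]\neq1\}\in\mathfrak Z .$$
The second assertion holds because a $T_1$ group topology is Hausdorff. ∎

**Lemma 2.2.** *Suppose that for every nonempty open $U$ there are an open $V\subseteq U$, an $\omega$-neighbourhood $N$ of $1$, an integer $n\geq 0$ and points $z_1,\dots,z_{2n+1}$ with the following property. For each $g\in N$, the set $gV$ contains $z_j$ for all but at most $n$ indices $j$. Then $\omega$ is a group topology.*

*Proof.* For $g,h\in N$, the sets $gV$ and $hV$ share some $z_j$. Thus $N^{-1}N\subseteq O(U)$. So $(g,h)\mapsto h^{-1}g$ is continuous at $(1,1)$, which suffices because translations are continuous. ∎

**Lemma 2.3.** *Suppose that $G$ is micro-supported and $\omega$ is a group topology. For every nonempty open $U$ there are a nonempty open $V\subseteq U$ and an $\omega$-neighbourhood $N$ of $1$ with $NV\subseteq\overline U$.*

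*Proof.* Suppose not, and put $P=X\setminus\overline U$. Then $NV$ meets $P$ for every neighbourhood $N$ of $1$ and every nonempty open $V\subseteq X$. This is trivial if $V$ meets $P$, and otherwise follows by considering $V\cap U$. Applying it to $hV$ shows that $Nh$ meets $O(V,P)$. So each $O(V,P)$ is open and dense in $G$.

Let $M=\bigcap_{i\le m}O(V_i)$ be a basic neighbourhood of $1$. Choose $g\in M\cap\bigcap_{i\le m}O(V_i,P)$. For $a\in G_U$, the element $g^{-1}ag$ fixes a point of each $V_i$, so it lies in $M$. Thus $G_U\subseteq M^3$ for every such $M$. Since $\omega$ is a Hausdorff group topology, $G_U=1$, a contradiction. ∎

## 3. Proof of Theorem A

Let $D$ be the set of flexible points. It is $G$-invariant. For $x\in D$ and open $W\ni x$, put
$$W[x]=W\cap\operatorname{int}\overline{G_Wx}.$$
This is a nonempty open set, and each of its nonempty open subsets meets $G_Wx$. The orbit $G_Wx$ is infinite, because $x$ is not isolated. In particular, if $D$ is dense, then $G$ is micro-supported and $X$ has no isolated points.

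For finite $F$ we have $G_{(F)}=G_{X\setminus F}$. Therefore
$$\operatorname{int}\overline{G_{(F)}x}\neq\emptyset\quad\text{for all }x\in D\setminus F. \tag{3.1}$$

**Proposition 3.1.** *If $D$ is dense, then (5) implies (3) and (4).*

*Proof.* Let $U$ be nonempty and open. Choose a nonempty open $V\subseteq U$ invariant under $G_{(F)}$, where $|F|=n$. Choose pairwise disjoint nonempty open sets $W_1,\dots,W_{2n+1}\subseteq V$ and points $z_j\in W_j\cap D$. Put $A_j=W_j[z_j]$.

Let $g\in\bigcap_jO(A_j)$. The open set $gV$ meets every $A_j$, so it meets every orbit $G_{W_j}z_j$. It is invariant under $G_{(gF)}$. For all but at most $n$ indices $j$, the set $W_j$ misses $gF$. For those $j$ we have $G_{W_j}\le G_{(gF)}$, and hence $z_j\in gV$. Lemma 2.2 gives (3).

For (4), suppose that $T$ is weakly mixing. Choose disjoint nonempty open $U,U'\subseteq T$, and make the choices above for $U$. There is $g\in G$ such that every $gA_j$ meets both $V$ and $U'$. Some $gW_j$ misses $F$, so $G_{gW_j}\le G_{(F)}$ preserves $V$. But the orbit $G_{gW_j}(gz_j)$ meets both $V$ and $U'$, a contradiction. ∎

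The converse is local and assumes nothing about the action outside one open set. Part (c) uses the idea from [CG] of comparing a pointwise topology with a compact-open topology.

**Proposition 3.2.** *Let $G\le H(X)$ be arbitrary. Suppose that a nonempty open set $U\subseteq\overline D$ is not anchored. Then:*

*(a) $U$ contains a weakly mixing open set;*

*(b) $\mathfrak Z$ is not Hausdorff;*

*(c) $G$ has no minimum.*

*Proof.* Choose a nonempty open $U_0$ with $\overline{U_0}\subseteq U$. Then $G_{U_0}\ne1$. The set $\Omega=D\cup(X\setminus\overline D)$ is dense and invariant.

**Claim 1.** *If $E\subseteq X$ and $F\subseteq\Omega$ are finite and $E\cap F\cap D=\emptyset$, then some $h\in G_{(E)}$ satisfies $hF\cap U_0=\emptyset$.*

Let $F'$ be finite and $x\in D\setminus F'$. By (3.1), the set $\operatorname{int}\overline{G_{(F')}x}$ is nonempty. It is open and $G_{(F')}$-invariant, so it is not contained in $U$. Hence some element of $G_{(F')}$ sends $x$ outside $U_0$.

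Use this to send the points of $F\cap D$ outside $U_0$ one at a time. At each step, fix $E$ and the current positions of the other points of $F\cap D$. The points of $F\setminus D$ remain in the invariant set $X\setminus\overline D$, which misses $U_0$. This proves Claim 1.

**Claim 2.** *Let $a\in G_{U_0}$. If $E\subseteq X$ and $F\subseteq\Omega$ are finite and $(E\cup aE)\cap F\cap D=\emptyset$, then some element of $G_{(F)}$ agrees with $a$ on $E$.*

By Claim 1, choose $h\in G_{(E\cup aE)}$ with $hF\cap U_0=\emptyset$. Then $h^{-1}ah$ is as required.

*(a)* Take $z\in U_0\cap D$ and put $T=U_0[z]$. It has no isolated points, so each of its nonempty open subsets contains infinitely many points of $G_{U_0}z$.

Given nonempty open $A_i,B_i\subseteq T$ for $i\le m$, choose $2m$ distinct points $x_i\in A_i$ and $y_i\in B_i$ in this orbit. By Claim 2, some $g_i\in G$ sends $x_i$ to $y_i$ and fixes the other $2m-2$ points. The product $g_1\cdots g_m$ sends each $x_i$ to $y_i$. So $T$ is weakly mixing.

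*(b)* Take $1\ne a\in G_{U_0}$ and basic Zariski open sets $O_1\ni1$ and $O_a\ni a$. An inequality $w(g)x\ne x$ is witnessed by finitely many values of $g$. So there is a finite $E$ such that every element agreeing with $a$ on $E$ lies in $O_a$.

Let $w(t)=c_mt^{\pm1}\cdots c_1t^{\pm1}c_0$ be one of the finitely many words defining $O_1$. The set of points moved by $w(1)$ is nonempty and open. So it either meets $X\setminus\overline D$ or contains infinitely many points of $D$. In both cases it contains a point $x\in\Omega$ such that none of
$$c_0x,\quad c_1c_0x,\quad\dots,\quad c_m\cdots c_0x$$
lies in $(E\cup aE)\cap D$. Every $g$ fixing these points satisfies $w(g)x=w(1)x\ne x$.

Collecting these points over all the words gives a finite $F\subseteq\Omega$ with $G_{(F)}\subseteq O_1$ and $(E\cup aE)\cap F\cap D=\emptyset$. By Claim 2, $O_1\cap O_a\ne\emptyset$.

*(c)* Let $\pi$ be the group topology whose base at $1$ consists of the $G_{(F)}$ with $F\subseteq\Omega$ finite. Let $\kappa$ be induced by the compact-open topology of $H(\beta X)$. Both are Hausdorff group topologies. Since $\kappa$ is the topology of uniform convergence on $\beta X$, for each $x\in X$ every $\kappa$-neighbourhood of $1$ contains $G_W$ for some open $W\ni x$.

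Let $\tau\subseteq\pi\cap\kappa$ be a group topology, and let $N$ be a symmetric $\tau$-neighbourhood of $1$. Choose a finite $F\subseteq\Omega$ with $G_{(F)}\subseteq N$, and write $F\cap D=\{x_1,\dots,x_m\}$. Choose pairwise disjoint open $W_i\ni x_i$ with $G_{W_1}\cdots G_{W_m}\subseteq N$. Choose $b_i\in G_{W_i}$ with $b_ix_i\notin F$.

Then $b=b_1\cdots b_m$ lies in $N$, and $F\cap bF\cap D=\emptyset$. Claim 1 gives $h\in G_{(F)}\subseteq N$ with $hbF\cap U_0=\emptyset$. Therefore
$$G_{U_0}\le G_{(hbF)}=hb\,G_{(F)}\,b^{-1}h^{-1}\subseteq N^5 .$$
As $N$ was arbitrary and $G_{U_0}\ne1$, the topology $\tau$ is not Hausdorff. ∎

*Proof of Theorem A.* By Proposition 3.1, (5) implies (3) and (4). By Lemma 2.1, (3) implies (1), (2) and the final assertion. By Proposition 3.2, each of (1), (2) and (4) implies (5). ∎

## 4. Finite boundaries

**Lemma 4.1.** *Let $X$ be connected, let $V$ be open with finite boundary, and let $x\in V$. There is an open $W$ with $x\in W\subseteq V$ that has finite boundary and connected closure.*

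*Proof.* We may assume $V\ne X$. Every nonempty relatively clopen subset of $\overline V$ meets $\partial V$, since otherwise it would be a proper clopen subset of $X$. So a partition of $\overline V$ into nonempty relatively clopen sets has at most $|\partial V|$ pieces. A partition with the largest possible number of pieces has connected pieces.

Let $K$ be the piece containing $x$. Then $W=K\cap V$ is open, $\overline W=K$, and $\partial W\subseteq\partial V$. ∎

**Lemma 4.2.** *Let $X$ be locally compact and suppose that $\omega$ is the minimum on $G$. If the action $(G,\omega)\times X\to X$ is continuous at every point $(1,x)$, then $\omega=\tau_k$.*

*Proof.* By translation, the action is continuous everywhere. So $\{g:gK\subseteq U\}$ is $\omega$-open for compact $K$ and open $U$, and so is its inverse. Thus $\tau_k\subseteq\omega$. The reverse inclusion holds because $\omega$ is the minimum. ∎

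*Proof of Theorem B(a).* By Lemma 4.1, it suffices to treat the second alternative. As $G$ is micro-supported, $X$ has no isolated points.

Given a nonempty open $U$, choose a nonempty open $V\subseteq U$ with $|\partial V|=n<\infty$. Choose nonempty open $A_1,\dots,A_{2n+1}\subseteq V$ whose closures are connected and pairwise disjoint. Choose $z_j\in A_j$.

If $g\in\bigcap_jO(A_j)$, then $gV$ meets every $\overline{A_j}$. At most $n$ of these connected sets meet $\partial(gV)$, and the others lie inside $gV$. Lemmas 2.2 and 2.1 complete the proof. ∎

*Proof of Theorem B(b).* We verify the hypothesis of Lemma 4.2. Let $U$ be an open neighbourhood of $x$. By Lemma 4.1, choose an open $W\ni x$ with $|\partial W|=n<\infty$ whose closure is compact, connected and contained in $U$.

Using finite covers of compact sets, choose relatively compact open sets $U_0,\dots,U_n$ with finite boundaries such that
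$$\overline W\subseteq U_0,\qquad \overline{U_i}\subseteq U_{i+1},\qquad\overline{U_n}\subseteq U.$$
Their boundaries are pairwise disjoint and miss $\overline W$. For each $p\in\bigcup_i\partial U_i$, choose an open $A_p\ni p$ with connected closure, so that these closures are pairwise disjoint and miss $\overline W$. Put $N=O(W)\cap\bigcap_pO(A_p)$.

Suppose that $g\in N$ and $g\overline W\not\subseteq U$. The connected set $g\overline W$ meets $W$, so it contains a point $p_i\in\partial U_i$ for each $i=0,\dots,n$. The connected set $\overline{A_{p_i}}$ meets $g\overline W$ at $p_i$. It also meets $gA_{p_i}$, which lies outside $g\overline W$. So it meets $\partial(g\overline W)\subseteq g(\partial W)$.

This gives $n+1$ distinct points of $g(\partial W)$, which is impossible. Hence $NW\subseteq U$. ∎

*Proof of Corollary C.* Suppose that $G$ has a minimum. By Theorem A it is $\omega$.

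Let $U$ be an open neighbourhood of $x$, and choose an open $W\ni x$ with $\overline W\subseteq U$. Lemma 2.3 gives a nonempty open $V\subseteq W[x]$ and a neighbourhood $N$ of $1$ with $NV\subseteq\overline W$. Choose $b\in G_W$ with $bx\in V$. Put $N'=b^{-1}Nb$ and $V'=b^{-1}V$. Then $x\in V'$ and
$$N'V'\subseteq b^{-1}\overline W=\overline W\subseteq U.$$
Lemma 4.2 gives $\omega=\tau_k$.

Choose a finite $F$ with $G_{(F)}\subseteq N'$. The open set $P=G_{(F)}V'$ satisfies $x\in P\subseteq U$. Its boundary is closed, nowhere dense and $G_{(F)}$-invariant. By (3.1), $\partial P\subseteq F$. So $X$ is rim-finite.

The converse for connected $X$ is Theorem B. ∎

### Examples

**Groups on cells.** Suppose that $X$ contains an open $n$-cell, $n\ge2$, all of whose points are flexible. Let $U$ be a relatively compact ball in the cell. Every nonempty open subset of $U$ has infinite boundary consisting of flexible points. By (3.1), $U$ is not anchored, so $G$ has no minimum by Proposition 3.2. This extends [CG, Corollary 3] from $H(X)$ to all such subgroups, including countable ones.

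The other two non-existence examples of [CG] also follow: the Cantor set is weakly mixing under its homeomorphism group, and $Q$ is not rim-finite.

**Measure-preserving transformations.** The group $\operatorname{Aut}([0,1],\mathrm{Leb})$ has no minimum. To see this, let it act on the Stone space of the measure algebra. If $A\subseteq W$ are nonempty clopen sets, finitely many $G_W$-translates of $A$ cover $W$. So every point is flexible.

Given sets $A_i,B_i$ of positive measure, shrink them to pairwise disjoint sets of equal positive measure, and exchange each $A_i$ with $B_i$. This shows that the space is weakly mixing, and Theorem A applies.

**Micro-support is not enough in Theorem A.** Let $C$ be the Cantor set. Let $G$ be the group of locally constant maps $C\to H(\mathbb R)$, acting fibrewise on $C\times\mathbb R$. It is micro-supported, and (4) holds because $G$ preserves the first coordinate.

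For a dense $S\subseteq C$, the normal subgroups $K_F=\{g:g|_F=1\}$, with $F\subseteq S$ finite, define a Hausdorff group topology. If $F\cap F'=\emptyset$, then $K_FK_{F'}=G$. Taking two disjoint dense sets shows that $G$ has no minimum.

## 5. Proof of Theorem D

We show that a strictly coarser group topology makes all homeomorphisms supported near an arc small. The strategy of working near one-dimensional sets is due to de la Nuez González [N1, N2]. We then split a fixed flow into a controlled number of flows along thin tubes.

### 5.1. Standard facts

Put $J=[-1,1]$. Give $Q=\prod_{i\ge0}J$ the metric $d(x,y)=\max_i2^{-i}|x_i-y_i|$. On a manifold, fix any compatible metric $d$. Let $G=H(X)$ and
$$G(\eta)=\{g\in G:d(gx,x)<\eta\text{ for all }x\}.$$

A *chart* $E$ means $Q$ itself, or an open subset of the manifold identified with $\mathbb R^n$. A *tame arc* is an embedding $[0,1]\to E$ whose image is a Z-set (for $Q$), or which is piecewise linear (for $\mathbb R^n$). Subarcs of tame arcs are tame. A closed subset of $Q$ on which all but finitely many coordinates are constant is a Z-set.

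We use the following classical facts.

- **(F1)** $X$ is locally path connected, and no point disconnects a connected open set. Moreover, $X$ is strongly locally homogeneous: $G_Wx$ is a neighbourhood of $x$ for every open $W\ni x$. Hence $G_B$ is transitive on each connected open set $B$.
- **(F2)** Every path in $E$ is a uniform limit of tame arcs.
- **(F3)** For tame arcs $\gamma,\gamma'$ in $E$, there is $g\in G$ with $g\gamma=\gamma'$. Given $\gamma$ and $\eta>0$, there is $\delta>0$ such that we can take $g\in G(\eta)$ whenever $\sup_td(\gamma(t),\gamma'(t))<\delta$.
- **(F4)** $Q$ is homeomorphic to its cone $(Q\times[0,1])/(Q\times\{0\})$.

For $Q$, see [Ch] and [vM1]. There (F2) and (F3) are special cases of the mapping replacement theorem and the estimated homeomorphism extension theorem for Z-sets.

For manifolds, (F1) is elementary and (F2) is general position. Fact (F3) is the case $k=1$ of the following theorem of Bing and Kister [BK]. Let $f,f'$ be piecewise linear embeddings of a compact $k$-polyhedron in $\mathbb R^n$, with $n\ge2k+2$ and $|f-f'|<\varepsilon$. Then $f'=gf$ for a homeomorphism $g$ that moves points less than $\varepsilon$ and is the identity outside the $\varepsilon$-neighbourhood of the image of $f$. This is the only place where $n\ge4$ is needed.

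### 5.2. Thin arcs

Suppose that $\tau\subsetneq\tau_k$ is a Hausdorff group topology. From now on, $N,N_1,N_2$ denote symmetric $\tau$-neighbourhoods of $1$. Each contains some $G(\eta)$. By Lemma 2.1, the sets $O(W)$ are $\tau$-open.

For $M\subseteq G$, call a compact set $K$ *$M$-thin* if $G_T\subseteq M$ for some open $T\supseteq K$. A path is $M$-thin if its image is. Two observations are immediate:

- every path sufficiently close to an $M$-thin path is $M$-thin;
- if $K$ is $M$-thin, then $gK$ is $gMg^{-1}$-thin.

**Step 1.** *There are $x_0\in X$ and $r>0$ such that, for every $N$, there are $N$-thin paths that start arbitrarily near $x_0$ and have endpoints more than $2r$ apart.*

Choose $r$ so that $G(3r)$ is not a $\tau$-neighbourhood of $1$. Given $N$, choose $N_1$ with $N_1^3\subseteq N$, and $\eta<r$ with $G(\eta)\subseteq N_1$. Cover $X$ by finitely many nonempty path connected open sets $W_j$ of diameter less than $\eta$.

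There are $g\in N_1\cap\bigcap_jO(W_j)$ and $x\in X$ with $d(gx,x)\ge3r$. Choose $j$ with $x\in W_j$. The set $gW_j$ contains $gx$ and a point of $W_j$, so it contains a path with endpoints more than $2r$ apart. This path is $N$-thin, because
$$G_{gW_j}=gG_{W_j}g^{-1}\subseteq N_1^3.$$

For each $N$, take the closure of the set of starting points of $N$-thin paths with endpoints more than $2r$ apart. These nonempty compact sets form a downward directed family. Let $x_0$ lie in their intersection.

Fix a chart $E\ni x_0$.

**Step 2.** *Let $B\subseteq E$ be connected and open, and let $p\neq q$ be points of $B$. For every $N$ there is an $N$-thin path in $B$ from $p$ to $q$.*

For any open $B\subseteq X$, write $p\to_Bq$ if such a path exists for every $N$. Since conjugation is $\tau$-continuous, $p\to_Bq$ implies $hp\to_{hB}hq$ for all $h\in G$.

We first show that for every open $B'\ni x_0$ there is $y\ne x_0$ with $x_0\to_{B'}y$. Choose $0<s<r$ so that $B'$ contains the open $2s$-ball about $x_0$. Let $K$ be the closed $s$-ball about $x_0$, and put $\Sigma=\{x:d(x,x_0)=s\}$.

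For $0<\rho<s$, consider the $N$-thin paths in $K$ that start within $\rho$ of $x_0$ and end in $\Sigma$. Such paths exist: stop a path from Step 1 when it first reaches $\Sigma$. Let $\Sigma(N,\rho)$ be the closure of the set of their final points. By compactness, some $y$ lies in every $\Sigma(N,\rho)$.

Given $N$, choose $N_1$ with $N_1^3\subseteq N$, and $\eta<s$ with $G(\eta)\subseteq N_1$. Choose disjoint open sets $W\ni x_0$ and $W'\ni y$ of diameter less than $\eta$. By (F1) and the choice of $y$, there is an $N_1$-thin path in $K$ from a point of $G_Wx_0$ to a point of $G_{W'}y$. An element of $G_WG_{W'}\subseteq G(\eta)$ carries it to an $N$-thin path in $B'$ from $x_0$ to $y$. Thus $x_0\to_{B'}y$.

Now choose $h\in G$ with $hx_0=p$, and apply this to $B'=h^{-1}B$. We obtain $p\to_Bq'$ for some $q'\in B\setminus\{p\}$. By (F1), an element of $G_{B\setminus\{p\}}$ sends $q'$ to $q$. Hence $p\to_Bq$.

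**Step 3.** *Every tame arc in $E$ is $N$-thin for every $N$.*

Let $\alpha$ be a tame arc, let $0<s<1$, and let $T\supseteq\alpha[s,1]$ be open. Then some element of $G_T$ carries $\alpha[0,1]$ onto $\alpha[0,s]$. Indeed, this assertion is invariant under homeomorphisms of $X$. By (F3) we may therefore assume that $\alpha(t)=(t/2,0,0,\dots)$. In that case, slide along the first coordinate, with a cutoff in the remaining coordinates.

Consequently, if $\alpha[0,s]$ is $M$-thin and $\alpha[s,1]$ is $N_2$-thin, then $\alpha$ is $N_2MN_2$-thin. By induction,
$$\text{a tame arc made of }m\text{ consecutive }N_2\text{-thin pieces is }N_2^{2m-1}\text{-thin.}\tag{5.1}$$

Let a tame arc $\gamma$ and a neighbourhood $N$ be given. Make the following choices in order.

1. Choose $N_1$ with $N_1^3\subseteq N$, and $\eta$ with $G(\eta)\subseteq N_1$.
2. Choose $\delta$ as in (F3) for $\gamma$ and $\eta$.
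3. Choose $0=t_0<\dots<t_m=1$ and connected open sets $B_i\subseteq E$ of diameter less than $\delta/2$ with $\gamma[t_{i-1},t_i]\subseteq B_i$.
4. Choose $N_2$ with $N_2^{2m-1}\subseteq N_1$.

By Step 2, there is a path $\beta$ with $\beta(t_i)=\gamma(t_i)$ such that each $\beta[t_{i-1},t_i]$ is $N_2$-thin and lies in $B_i$. By (F2), approximate $\beta$ within $\delta/2$ by a tame arc $\gamma'$, so closely that its $m$ pieces are still $N_2$-thin.

By (5.1), $\gamma'$ is $N_1$-thin. By (F3), $\gamma=g^{-1}\gamma'$ for some $g\in N_1$. Hence $\gamma$ is $N$-thin.

### 5.3. Splitting a flow

We find a nontrivial element lying in every $N$. This contradicts the assumption that $\tau$ is Hausdorff.

Split off the first coordinate and write $E=I\times Y$, where $I=\mathbb R$ or $I=J$. Fix a flow $(\varphi_s)_{s\in\mathbb R}$ on $I$ that is the identity outside $(-1,1)$ and has $\varphi_1\neq\mathrm{id}$. For a compactly supported continuous $f:Y\to\mathbb R$, define $v_f\in G$ by
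$$v_f(t,y)=(\varphi_{f(y)}(t),y)$$
on $E$, and by the identity elsewhere. Then $v_{f+f'}=v_fv_{f'}$, and $v_f$ is the identity outside $J\times\operatorname{supp}f$.

We need two elementary remarks.

**(i)** If $k\geq1$ and $S\subseteq J^k$ is finite, then $J\times S$ lies on a polygonal arc in $J\times J^k$. To construct it, take a polygonal arc in $J^k$ through $S$. Join consecutive segments $J\times\{s\}$ by copies of its subarcs, alternately in $\{1\}\times J^k$ and $\{-1\}\times J^k$.

**(ii)** For each $\delta>0$ there is a partition of unity $\lambda_0+\lambda_1=1$ on $J$ such that each $\operatorname{supp}\lambda_i$ is a finite union of disjoint closed intervals of length less than $\delta$. For $e\in\{0,1\}^k$, put $\lambda_e(y)=\prod_{i=1}^k\lambda_{e_i}(y_i)$. These functions form a partition of unity on $J^k$. Their number, $2^k$, does not depend on $\delta$.

**The manifold case.** Put $k=n-1$. Fix a continuous $f:\mathbb R^k\to\mathbb R$ supported in $J^k$, with $f(0)=1$. Then $v_f\ne1$.

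Given $N$, choose $N_1$ with $N_1^{3\cdot2^k}\subseteq N$. Choose $\delta<1$ so that $N_1$ contains every homeomorphism that is supported in $[-2,2]^n$ and changes each coordinate by less than $\delta$. Using (ii), write $f=\sum_ef_e$, where $f_e=\lambda_ef$.

Fix $e$. The support of $f_e$ lies in a union $C$ of finitely many disjoint closed boxes with sides shorter than $\delta$. Let $S$ be the set of their centres. By (i) and Step 3, there is an open $T\supseteq J\times S$ with $G_T\subseteq N_1$.

Enlarge the boxes slightly, keeping them disjoint and their sides shorter than $\delta$. Inside each enlarged box, squeeze the original box radially towards its centre. Perform this squeeze in each slice $\{t\}\times\mathbb R^k$, fully for $|t|\le1$, and damped to the identity as $|t|$ increases to $2$. A sufficiently strong squeeze gives $w\in N_1$ with $w(J\times C)\subseteq T$.

Thus $wv_{f_e}w^{-1}\in G_T\subseteq N_1$, so $v_{f_e}\in N_1^3$. Therefore $v_f=\prod_ev_{f_e}\in N$, as required.

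**The Hilbert cube.** Call a subset of a Hilbert cube *conical* if some homeomorphism onto the cone in (F4) takes it to the closed subcone of height $1/2$. By homogeneity and compactness, $Q$ is covered by the interiors of finitely many conical sets. Fix their number $m$. The same $m$ works for every space homeomorphic to $Q$.

Let $\mathbf 1$ be the constant function on $Y$. We show that the nontrivial element $v_{\mathbf 1}$ lies in every $N$. Make the following choices in order.

1. Choose $N_1$ with $N_1^{3m}\subseteq N$, and $\eta$ with $G(\eta)\subseteq N_1$.
2. Choose $k\ge1$ with $2^{-k}<\eta$.
3. Choose $N_2$ with $N_2^{3\cdot2^k}\subseteq N_1$, and $\delta<1$ with $G(\delta)\subseteq N_2$.

Write $Q=J\times J^k\times Q_k$, where $Q_k=\prod_{i>k}J$ has diameter $2^{-k}$. Take a partition of unity on $Q_k$ consisting of $m$ functions, each supported in a conical set. Regard them as functions on $Y=J^k\times Q_k$. It suffices to show that $v_f\in N_1^3$ for each of these functions $f$.

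Fix such an $f$ and a corresponding cone structure on $Q_k$. Let $o$ be the vertex and $L(u)$ the closed subcone of height $u$, so that $f$ is supported in $L(1/2)$. Choose $0<u<1/2$ with $\operatorname{diam}L(2u)<\delta$. Choose a radial homeomorphism $\chi$ of $Q_k$ carrying $L(1/2)$ onto $L(u)$.

The homeomorphism $\mathrm{id}\times\mathrm{id}\times\chi$ lies in $G(\eta)\subseteq N_1$. It conjugates $v_f$ to $v_{f'}$, where $f'=f\circ\chi^{-1}$ is supported in $L(u)$. So it suffices to show that $v_{f'}\in N_1$.

Using (ii), write $f'=\sum_ef_e$ with $f_e(y,z)=\lambda_e(y)f'(z)$. Fix $e$ and put $C_i=\operatorname{supp}\lambda_{e_i}$. Then
$$\operatorname{supp}f_e\subseteq C_1\times\dots\times C_k\times L(u).$$
Let $S_i$ consist of one point from each component of $C_i$, where we choose $1$ or $-1$ whenever the component contains it. Put $S=\prod_iS_i$. By (i), the set $J\times S\times\{o\}$ lies on a tame arc. By Step 3, it has an open neighbourhood $T$ with $G_T\subseteq N_2$.

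There are homeomorphisms $\psi_i$ of $J$ that move points less than $\delta$ and carry $C_i$ into an arbitrarily small neighbourhood of $S_i$. There is also a radial homeomorphism $\psi$ of $Q_k$, supported in $L(2u)$, that carries $L(u)$ into an arbitrarily small neighbourhood of $o$. For suitable choices, the product
$$w=\mathrm{id}\times\psi_1\times\dots\times\psi_k\times\psi\in G(\delta)\subseteq N_2$$
carries $J\times\operatorname{supp}f_e$ into $T$.

Thus $wv_{f_e}w^{-1}\in G_T$, so $v_{f_e}\in N_2^3$. Multiplying over the $2^k$ values of $e$ gives $v_{f'}\in N_1$. Hence $v_{\mathbf 1}\in N_1^{3m}\subseteq N$.

In both cases $\tau$ is not Hausdorff. This contradiction proves Theorem D. ∎

## References

- **[Ar]** R. Arens, *Topologies for homeomorphism groups*, Amer. J. Math. 68 (1946), 593–610.
- **[BH]** F. Blanchard and W. Huang, *Entropy sets, weakly mixing sets and entropy capacity*, Discrete Contin. Dyn. Syst. 20 (2008), 275–311.
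- **[BK]** R. H. Bing and J. M. Kister, *Taming complexes in hyperplanes*, Duke Math. J. 31 (1964), 491–511.
- **[CG]** X. Chang and P. Gartside, *Minimum topological group topologies*, J. Pure Appl. Algebra 221 (2017), 2010–2024; arXiv:1510.07161.
- **[Ch]** T. A. Chapman, *Lectures on Hilbert Cube Manifolds*, CBMS Regional Conference Series 28, Amer. Math. Soc., 1976.
- **[DM]** D. Dikranjan and M. Megrelishvili, *Minimality conditions in topological groups*, in Recent Progress in General Topology III, 2014, 229–327.
- **[Du]** B. Duchesne, *Topological properties of Ważewski dendrite groups*, arXiv:1903.05380.
- **[El]** L. Elliott, *The Zariski topology on homeomorphism groups*, arXiv:2601.15185.
- **[Ga]** D. Gamarnik, *Minimality of the group Autohomeom(C)*, Serdica 17 (1991), 197–201.
- **[GG]** P. Gartside and A. Glyn, *Autohomeomorphism groups*, Topology Appl. 129 (2003), 103–110.
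- **[GN]** Z. Ghadernezhad and J. de la Nuez González, *Group topologies on automorphism groups of homogeneous structures*, Pacific J. Math. 327 (2023); arXiv:1909.03136.
- **[MP]** M. Megrelishvili and L. Polev, *Order and minimality of some topological groups*, arXiv:1501.03410.
- **[N1]** J. de la Nuez González, *The compact-open topology on the homeomorphism group of a surface without boundary is minimal*, arXiv:2210.17280.
- **[N2]** J. de la Nuez González, *The compact-open topology on the diffeomorphism or homeomorphism group of a smooth manifold without boundary is minimal in almost all dimensions*, arXiv:2303.11227.
- **[Ru]** M. Rubin, *On the reconstruction of topological spaces from their groups of homeomorphisms*, Trans. Amer. Math. Soc. 312 (1989), 487–538.
- **[Ry]** E. Rybak, *Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups*, arXiv:2605.14159.
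- **[Us]** V. V. Uspenskij, *On subgroups of minimal topological groups*, Topology Appl. 155 (2008), 1580–1606.
- **[vM1]** J. van Mill, *Infinite-Dimensional Topology: Prerequisites and Introduction*, North-Holland, 1989.
- **[vM2]** J. van Mill, *Homeomorphism groups of homogeneous compacta need not be minimal*, Topology Appl. 159 (2012), 2506–2509.
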